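\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{assumptionA}{A-\hspace{-1.2mm}}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\begin{document}
\title[A short proof for the tamed Milstein scheme]{A short proof of order-one convergence for Milstein approximations with super-linear coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar and Sabanis proved that an explicit, tamed Milstein scheme converges in $\mathcal L^p$ with rate one for stochastic differential equations (SDEs) whose drift and diffusion may both grow super-linearly. We give a short, self-contained proof of their theorem. The moment bound and the error estimate are each reduced to a pathwise inequality, the former by keeping a negative term which the taming creates, and the latter by modifying the scheme between grid points. The argument also removes the additional moment assumption which they required for $p>2$.

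\medskip
\noindent {\it AMS subject classifications}: Primary 60H35; secondary 65C30.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to simplify the proof of the main theorem of Kumar and Sabanis \cite{KS}, which gives the strong rate $1$ for an explicit Milstein-type scheme under monotonicity and polynomial growth conditions. References to \cite{KS} are to its arXiv version.

Tamed schemes go back to \cite{HJK}, and a Milstein version for super-linear drift is given in \cite{WG}. The scheme of \cite{KS} follows \cite{S} in dividing all coefficients by a common factor, which allows a super-linear diffusion as well. Two general routes to rates of convergence are available in this setting. The fundamental theorem of \cite{TZ} takes moment bounds for the scheme as a hypothesis and leaves the required number of moments unspecified, while the stability and consistency analysis of \cite{BIK} gives mean-square results for projected and split-step Milstein schemes. Tamed Milstein schemes have since been extended to McKean--Vlasov equations in \cite{KNRS} and \cite{ZZG}. In the latter, moments are bounded by discrete expansions, with a loss in the exponent.

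Two steps account for most of the length of the proof in \cite{KS}. The first is the moment bound. With step size $h=1/n$, It\^o's formula produces cross terms which the usual bounds on the tamed coefficients do not control uniformly in $h$, and in \cite[Lemma 4]{KS} they are treated by further It\^o expansions. However, a taming factor $\tau\le1$ enters the coercivity condition linearly through the drift and quadratically through the diffusion. This leaves a spare negative multiple of $\tau(1-\tau)|\sigma|^2$, which we show absorbs the cross terms path by path.

The second step concerns the error made by freezing the drift at the last grid point $\kappa$. Its leading part, $Db\,\sigma\,(w_t-w_\kappa)$, is centred but only of order $h^{1/2}$. In \cite[Lemma 11]{KS} the missing half order is recovered by expanding $|e|^{p-2}e$, where $e$ is the error, and estimating five groups of terms. Expansions of the same kind appear in \cite{DW} and, for $p=2$ and additive noise, in \cite{J}. We instead subtract from the scheme the process
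\[
(\kappa+h-t)\,\tau\,Db\,\sigma\,(w_t-w_\kappa),
\]
which vanishes on the grid. The result satisfies the SDE up to defects of order $h$ in both coefficients, so the monotonicity condition can be applied directly.

Several ingredients are borrowed. Lemma \ref{lem:ito} is a standard estimate, of which much more general versions are found in \cite{HJ}. The idea of choosing a continuous-time extension to suit the proof is used in \cite{HMS}. Our modification rests on the classical identity $\int_0^h w_s\,ds=\int_0^h(h-s)\,dw_s$, and the term which it adds to the drift is familiar from It\^o--Taylor schemes of order $1.5$, see \cite{KP,SZ}. First-order Taylor expansions are used as in \cite{KS,BIK}. To the best of our knowledge, the two observations above have not previously been applied to this problem. With them, the proof consists of three short lemmas, treats all $p\ge2$ at once, and needs no moment bound for the true solution.

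The statement also improves slightly. Consider the example of \cite{BIK,KS},
\[
dx_t=x_t(1-x_t^2)\,dt+\lambda(1-x_t^2)\,dw_t ,
\]
for which $\rho=2$, and Assumption A-\ref{A2} below holds when $(p_0-1)\lambda^2\le2$. Theorem \ref{thm:main} gives the rate $1$ in $\mathcal L^3$ with $p_0=21$, whereas \cite[Theorem 1]{KS} asks for $p_0=28$.

The following notation is used. We write $x\cdot y$ for the inner product, $|\cdot|$ for the Euclidean and Hilbert--Schmidt norms, $\sigma^{(j)}$ for the $j$-th column of a matrix $\sigma$, and $Df$ for the Jacobian matrix of $f:\mathbb R^d\to\mathbb R^d$. By convention, $|x|^0=1$. The letter $K$ stands for a finite positive constant which may change from line to line. It may depend on the data of the problem and on the exponents under consideration, but not on $n$, $t$, $x$ or $\omega$.

\section{Main Results}

Fix $T>0$ and a probability space $(\Omega,\mathscr F,P)$ with a filtration $(\mathscr F_t)_{t\ge0}$ satisfying the usual conditions. Let $w$ be an $m$-dimensional $(\mathscr F_t)$-Wiener process, let $\xi$ be an $\mathscr F_0$-measurable random vector in $\mathbb R^d$, and let $b:\mathbb R^d\to\mathbb R^d$ and $\sigma:\mathbb R^d\to\mathbb R^{d\times m}$ be continuously differentiable. The equation to be approximated is
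\begin{equation}\label{eq:sde}
x_t=\xi+\int_0^t b(x_s)\,ds+\int_0^t\sigma(x_s)\,dw_s,\qquad t\in[0,T].
\end{equation}
The assumptions are those of \cite{KS}. In them, $p_0,p_1\ge2$, $\rho\ge0$ and $L>0$ are constants, and the inequalities are required for all $x,\bar x\in\mathbb R^d$ and $j=1,\dots,m$.

\begin{assumptionA}\label{A1}
$E|\xi|^{p_0}<\infty$.
\end{assumptionA}

\begin{assumptionA}\label{A2}
$2x\cdot b(x)+(p_0-1)|\sigma(x)|^2\le L(1+|x|^2)$.
\end{assumptionA}

\begin{assumptionA}\label{A3}
$2(x-\bar x)\cdot(b(x)-b(\bar x))+(p_1-1)|\sigma(x)-\sigma(\bar x)|^2\le L|x-\bar x|^2$.
\end{assumptionA}

\begin{assumptionA}\label{A4}
$|Db(x)-Db(\bar x)|\le L(1+|x|+|\bar x|)^{\rho-1}|x-\bar x|$.
\end{assumptionA}

\begin{assumptionA}\label{A5}
$|D\sigma^{(j)}(x)-D\sigma^{(j)}(\bar x)|\le L(1+|x|+|\bar x|)^{\frac{\rho-2}{2}}|x-\bar x|$.
\end{assumptionA}

Since the coefficients are locally Lipschitz and satisfy A-\ref{A2}, and $E|\xi|^2<\infty$, equation \eqref{eq:sde} has a unique continuous adapted solution, see \cite[Section 2.3]{M}.

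\begin{remark}\label{rem:growth}
Taking $\bar x=0$ in A-\ref{A4} and A-\ref{A5}, and then integrating along the segment from $0$ to $x$, gives
\begin{align*}
|Db(x)|&\le K(1+|x|)^{\rho}, & |b(x)|&\le K(1+|x|)^{\rho+1},\\
|D\sigma^{(j)}(x)|&\le K(1+|x|)^{\rho/2}, & |\sigma(x)|&\le K(1+|x|)^{\rho/2+1}.
\end{align*}
Moreover, $(\rho-2)/2\le\rho-1$. Hence each $\sigma^{(j)}$ satisfies A-\ref{A4} in place of $b$, as well as the two bounds in the first line.
\end{remark}

For $n\in\mathbb N$, put $\kappa(n,t):=\lfloor nt\rfloor/n$, and let $\Lambda^j\sigma$ be the $d\times m$ matrix whose $k$-th column is $D\sigma^{(k)}\sigma^{(j)}$. Define
\[
b^n(x):=\frac{b(x)}{1+n^{-1}|x|^{2\rho}},\qquad
\sigma^n(x):=\frac{\sigma(x)}{1+n^{-1}|x|^{2\rho}},
\]
\[
\sigma_1^n(t,x):=\sum_{j=1}^m\frac{\Lambda^j\sigma(x)}{1+n^{-1}|x|^{2\rho}}\,\big(w_t^j-w^j_{\kappa(n,t)}\big),
\]
and $\tilde\sigma^n(t,x):=\sigma^n(x)+\sigma^n_1(t,x)$. The scheme of \cite{KS} is
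\begin{equation}\label{eq:scheme}
x_t^n=\xi+\int_0^t b^n(x^n_{\kappa(n,s)})\,ds+\int_0^t\tilde\sigma^n(s,x^n_{\kappa(n,s)})\,dw_s,\qquad t\in[0,T].
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that A-\ref{A1} to A-\ref{A5} hold with $p_0\ge2(3\rho+1)$ and $p_1>2$. If $0<p\le\frac{p_0}{3\rho+1}$ and $p<p_1$, then
\[
\sup_{0\le t\le T}E|x_t-x_t^n|^p\le Kn^{-p}\qquad\text{for all } n\in\mathbb N .
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1]{KS}, where the conclusion is stated for $p=2$, and for the other values of $p$ under the extra condition $p_0\ge4(3\rho+1)$.
\end{remark}

Section \ref{sec:moments} bounds the moments of the scheme, and Section \ref{sec:proof} proves the theorem.

\section{Moment Bounds}\label{sec:moments}

The first lemma turns a pathwise inequality into a bound on moments. It is applied once to the scheme and once to the error.

\begin{lemma}\label{lem:ito}
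Let $q\ge2$ and $C\ge0$, and let $dZ_t=A_t\,dt+B_t\,dw_t$ be an It\^o process in $\mathbb R^d$. Suppose that $\eta\ge0$ is progressively measurable and that, almost surely,
\[
2Z_t\cdot A_t+(q-1)|B_t|^2\le C|Z_t|^2+\eta_t^2,\qquad t\in[0,T].
\]
Then, with $\mu:=(qC+q-2)/2$,
\[
E|Z_t|^q\le e^{\mu T}\Big(E|Z_0|^q+\int_0^tE\eta_s^q\,ds\Big),\qquad t\in[0,T].
\]
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. By It\^o's formula and Young's inequality, the drift of $|Z_t|^q$ is at most
\[
\frac q2|Z_t|^{q-2}\big(2Z_t\cdot A_t+(q-1)|B_t|^2\big)
\le\frac{qC}{2}|Z_t|^q+\frac q2|Z_t|^{q-2}\eta_t^2\le\mu|Z_t|^q+\eta_t^q .
\]
Hence $e^{-\mu t}|Z_t|^q\le|Z_0|^q+\int_0^t\eta_s^q\,ds+M_t$, where $M$ is a continuous local martingale with $M_0=0$. Stop along a localising sequence for $M$, take expectations and apply Fatou's lemma.
\end{proof}

From now on, $n$ is fixed, $h:=1/n$ and $\kappa:=\kappa(n,t)$. The state at the last grid point is described by the $\mathscr F_\kappa$-measurable variables
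\[
y_t:=x^n_\kappa,\qquad Y_t:=1+|y_t|,\qquad \tau_t:=\frac1{1+h|y_t|^{2\rho}},\qquad a_t:=h^{1/2}Y_t^{\rho},
\]
and the noise since that point by
\[
\Delta_t:=w_t-w_\kappa,\qquad I_t^{jk}:=\int_\kappa^t\Delta_s^j\,dw_s^k,\qquad
\Gamma_t:=1+\frac{|\Delta_t|}{h^{1/2}}+\sum_{j,k=1}^m\frac{|I_t^{jk}|}{h}.
\]
The subscript $t$ is omitted in pathwise estimates. The variable $\Gamma_t$ is independent of $\mathscr F_\kappa$ and, by the Burkholder--Davis--Gundy inequality, each of its moments is bounded uniformly in $n$ and $t$. Thus, for fixed $u,v\ge0$,
\begin{equation}\label{eq:indep}
E\big[Y_t^u\,\Gamma_t^v\big]\le K\,EY_t^u .
\end{equation}
Since $Y\le2\max(1,|y|)$ and $h\le1$, we have $a^2\le4^\rho/\tau$. As $\tau\le1$, it follows that
\begin{equation}\label{eq:tame}
\tau a^2\le K,\qquad \tau a\le K .
\end{equation}
Finally, one step of \eqref{eq:scheme} reads
\begin{equation}\label{eq:step}
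x_t^n=y+\tau\sigma(y)\Delta+r,\qquad
r:=(t-\kappa)\,\tau b(y)+\tau\sum_{j,k=1}^mD\sigma^{(k)}(y)\sigma^{(j)}(y)\,I^{jk}.
\end{equation}
By Remark \ref{rem:growth}, both $|b(y)|$ and $|\Lambda^j\sigma(y)|$ are at most $KY^{\rho+1}$, so
\begin{equation}\label{eq:sizes}
h^{1/2}|b^n(y)|\le K\tau aY,\qquad
|\sigma_1^n(t,y)|\le K\tau aY\Gamma,\qquad
|r|\le Kh^{1/2}\tau aY\Gamma .
\end{equation}

\begin{lemma}\label{lem:moments}
Under A-\ref{A1}, A-\ref{A2}, A-\ref{A4} and A-\ref{A5},
\[
\sup_{n\in\mathbb N}\,\sup_{0\le t\le T}E|x_t^n|^{p_0}\le K .
\]
\end{lemma}

\begin{proof}
Let $Q:=2x_t^n\cdot b^n(y)+(p_0-1)|\tau\sigma(y)+\sigma_1^n(t,y)|^2$. Insert \eqref{eq:step}, expand the square, and use \eqref{eq:sizes} and $|\Delta|\le h^{1/2}\Gamma$. This gives
\begin{equation}\label{eq:Q}
Q\le 2\tau y\cdot b(y)+(p_0-1)\tau^2|\sigma(y)|^2+K\tau^2a|\sigma(y)|\,Y\Gamma+K(\tau a)^2Y^2\Gamma^2 .
\end{equation}
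Put $S:=\tau h^{1/2}|y|^\rho|\sigma(y)|$. Since $1-\tau=\tau h|y|^{2\rho}$, we have $S^2=\tau(1-\tau)|\sigma(y)|^2$. By A-\ref{A2}, the first two terms in \eqref{eq:Q} therefore add up to
\[
\tau\big\{2y\cdot b(y)+(p_0-1)|\sigma(y)|^2\big\}-(p_0-1)S^2\le LY^2-S^2 .
\]
In the third term, $\tau^2a|\sigma(y)|$ is at most $K$ if $|y|\le1$, and at most $2^\rho S$ if $|y|>1$. In the fourth, $\tau a\le K$ by \eqref{eq:tame}. Consequently,
\[
Q\le-S^2+KSY\Gamma+KY^2\Gamma^2\le KY^2\Gamma^2 .
\]
Lemma \ref{lem:ito} with $Z=x^n$, $q=p_0$ and $C=0$, together with A-\ref{A1} and \eqref{eq:indep}, now yields
\begin{equation}\label{eq:gronwall}
E|x_t^n|^{p_0}\le K+K\int_0^tE|x^n_{\kappa(n,s)}|^{p_0}\,ds,\qquad t\in[0,T].
\end{equation}
For $t=kh$, the right-hand side involves only earlier grid points, so induction on $k$ gives $E|x^n_{kh}|^{p_0}\le K(1+Kh)^k\le Ke^{KT}$. Substituting this into \eqref{eq:gronwall} gives the bound for every $t$.
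\end{proof}

\section{Proof of Main Result}\label{sec:proof}

We modify the scheme between grid points by setting
\[
z_t:=x_t^n-c_t,\qquad c_t:=(\kappa+h-t)\,G_t\Delta_t,\qquad G_t:=\tau_t\,Db(y_t)\sigma(y_t).
\]
On each interval $[\kappa,\kappa+h)$, the matrix $G_t$ is $\mathscr F_\kappa$-measurable and constant in time, and $c_t$ vanishes at both ends. Hence $c$ is continuous, and the product rule gives $dc_t=-G_t\Delta_t\,dt+(\kappa+h-t)G_t\,dw_t$ on $[0,T]$. Therefore $z_0=\xi$ and $dz_t=\alpha_t\,dt+\beta_t\,dw_t$, where
\begin{equation}\label{eq:z}
\alpha_t:=b^n(y_t)+G_t\Delta_t,\qquad
\beta_t:=\tilde\sigma^n(t,y_t)-(\kappa+h-t)G_t .
\end{equation}
The drift has acquired the first-order term which it lacked, and the diffusion has changed only by a term of order $h$.

\begin{lemma}\label{lem:defect}
Under A-\ref{A4} and A-\ref{A5}, almost surely for all $t\in[0,T]$,
\[
|z_t-x_t^n|+|b(z_t)-\alpha_t|+|\sigma(z_t)-\beta_t|\le KhY_t^{3\rho+1}\Gamma_t^{\rho+2}.
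\]
\end{lemma}

\begin{proof}
Remark \ref{rem:growth} gives $|G|\le K\tau Y^{2\rho+1}$, so that $|c|\le Kh^{1/2}\tau a^2Y\Gamma$. It also gives $|\tau\sigma(y)\Delta|\le K\tau aY\Gamma$. By \eqref{eq:tame}, $\tau(a+a^2)\le K\min(1,a)$. Since $z-y=\tau\sigma(y)\Delta+r-c$, these bounds and \eqref{eq:sizes} imply
\begin{equation}\label{eq:incr}
|r|+|c|\le KhY^{\rho+1}\Gamma,\qquad |z-y|\le K\min(1,a)\,Y\Gamma .
\end{equation}
In particular, $|z-x_t^n|=|c|$ satisfies the required bound.

For $f\in\{b,\sigma^{(1)},\dots,\sigma^{(m)}\}$, put
\[
\hat f:=\tau f(y)+\tau Df(y)\sigma(y)\Delta .
\]
Then $\alpha=\hat b$, and the $k$-th column of $\tilde\sigma^n(t,y)$ is $\hat\sigma^{(k)}$. The remaining part of $\beta$ has norm at most $h|G|\le KhY^{2\rho+1}$. It is thus enough to estimate
\begin{equation}\label{eq:split}
f(z)-\hat f=\big\{f(z)-f(y)-Df(y)(z-y)\big\}+Df(y)(r-c)+(1-\tau)f(y).
\end{equation}
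By \eqref{eq:incr}, every point $v$ of the segment from $y$ to $z$ satisfies $Y\le1+|y|+|v|\le KY\Gamma$, whence $(1+|y|+|v|)^{\rho-1}\le(KY\Gamma)^\rho/Y$. Integrating $Df(v)-Df(y)$ along this segment, and using Remark \ref{rem:growth} and \eqref{eq:incr}, we bound the term in braces by
\[
KY^{\rho-1}\Gamma^{\rho}|z-y|^2\le Ka^2Y^{\rho+1}\Gamma^{\rho+2}=KhY^{3\rho+1}\Gamma^{\rho+2}.
\]
The second term of \eqref{eq:split} is at most $KhY^{2\rho+1}\Gamma$, again by Remark \ref{rem:growth} and \eqref{eq:incr}. The third is at most $h|y|^{2\rho}|f(y)|\le KhY^{3\rho+1}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
The value $p=2$ is admissible, so by Jensen's inequality we may assume that $p\ge2$. Let $\eta_t:=hY_t^{3\rho+1}\Gamma_t^{\rho+2}$. Since $p(3\rho+1)\le p_0$, Lemma \ref{lem:moments} and \eqref{eq:indep} give
\begin{equation}\label{eq:eta}
\sup_{0\le t\le T}E\eta_t^p\le Kh^p .
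\end{equation}
The process $e_t:=x_t-z_t$ starts from $0$ and has drift $b(x_t)-\alpha_t$ and diffusion $\sigma(x_t)-\beta_t$. Because $p<p_1$, Young's inequality gives $(p-1)|U+V|^2\le(p_1-1)|U|^2+K|V|^2$ for all $d\times m$ matrices $U$ and $V$. Hence, by Lemma \ref{lem:defect} and A-\ref{A3},
\begin{align*}
&2e_t\cdot(b(x_t)-\alpha_t)+(p-1)|\sigma(x_t)-\beta_t|^2\\
&\qquad\le2e_t\cdot(b(x_t)-b(z_t))+(p_1-1)|\sigma(x_t)-\sigma(z_t)|^2+|e_t|^2+K\eta_t^2\\
&\qquad\le(L+1)|e_t|^2+K\eta_t^2 .
\end{align*}
Lemma \ref{lem:ito} with $q=p$ and \eqref{eq:eta} show that $E|e_t|^p\le Kh^p$ for all $t\in[0,T]$. Finally, $|x_t-x_t^n|\le|e_t|+K\eta_t$ by Lemma \ref{lem:defect}, and the theorem follows from \eqref{eq:eta}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BIK} W.-J. Beyn, E. Isaak and R. Kruse, Stochastic C-stability and B-consistency of explicit and implicit Milstein-type schemes, \emph{J. Sci. Comput.} 70 (2017), 1042--1077.

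\bibitem{DW} L. Dai and X. Wang, Perturbation estimates for order-one strong approximations of SDEs without globally monotone coefficients, arXiv:2401.00385 (2024).

\bibitem{HMS} D. J. Higham, X. Mao and A. M. Stuart, Strong convergence of Euler-type methods for nonlinear stochastic differential equations, \emph{SIAM J. Numer. Anal.} 40 (2002), 1041--1063.

\bibitem{HJ} M. Hutzenthaler and A. Jentzen, On a perturbation theory and on strong convergence rates for stochastic ordinary and partial differential equations with non-globally monotone coefficients, \emph{Ann. Probab.} 48 (2020), 53--93.

\bibitem{HJK} M. Hutzenthaler, A. Jentzen and P. E. Kloeden, Strong convergence of an explicit numerical method for SDEs with nonglobally Lipschitz continuous coefficients, \emph{Ann. Appl. Probab.} 22 (2012), 1611--1641.

\bibitem{J} T. Johnston, Ignoring blow-ups for approximations, arXiv:2611.08208 (2026).

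\bibitem{KP} P. E. Kloeden and E. Platen, \emph{Numerical Solution of Stochastic Differential Equations}, Springer, Berlin, 1992.

\bibitem{KNRS} C. Kumar, Neelima, C. Reisinger and W. Stockinger, Well-posedness and tamed schemes for McKean--Vlasov equations with common noise, \emph{Ann. Appl. Probab.} 32 (2022), 3283--3330.

\bibitem{KS} C. Kumar and S. Sabanis, On Milstein approximations with varying coefficients: the case of super-linear diffusion coefficients, arXiv:1601.02695 (2016); \emph{BIT Numer. Math.} 59 (2019), 929--968.

\bibitem{M} X. Mao, \emph{Stochastic Differential Equations and Their Applications}, Horwood, Chichester, 1997.

\bibitem{S} S. Sabanis, Euler approximations with varying coefficients: the case of superlinearly growing diffusion coefficients, \emph{Ann. Appl. Probab.} 26 (2016), 2083--2105.

\bibitem{SZ} S. Sabanis and Y. Zhang, On explicit order 1.5 approximations with varying coefficients: the case of super-linear diffusion coefficients, \emph{J. Complexity} 50 (2019), 84--115.

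\bibitem{TZ} M. V. Tretyakov and Z. Zhang, A fundamental mean-square convergence theorem for SDEs with locally Lipschitz coefficients and its applications, \emph{SIAM J. Numer. Anal.} 51 (2013), 3135--3162.

\bibitem{WG} X. Wang and S. Gan, The tamed Milstein method for commutative stochastic differential equations with non-globally Lipschitz continuous coefficients, \emph{J. Difference Equ. Appl.} 19 (2013), 466--490.

\bibitem{ZZG} J. Zhu, Y. Zhao and S. Gan, Strong error analysis and first-order convergence of Milstein-type schemes for McKean--Vlasov SDEs with superlinear coefficients, arXiv:2510.16801 (2025).

\end{thebibliography}
\end{document}
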